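\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Nakai--Moishezon criterion for real line bundles]
{An elementary proof of the Nakai--Moishezon criterion
for real line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fujino and Miyamoto that
ampleness of a real line bundle on a complete scheme is detected by the
Nakai--Moishezon inequalities. The proof perturbs the coefficients of a
divisor while keeping its support in a fixed closed set. Its main tools
are Serre vanishing and the polynomial growth of the Euler
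characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We fix an arbitrary field $k$. A {\em complete scheme} is a scheme proper
over $k$, a {\em complete variety} is an integral complete scheme, and a
{\em curve} on a complete scheme is an integral closed subscheme of
dimension one. Picard groups are written additively. Two definitions are
needed to state the result.

\begin{defn}[$\mathbb R$-line bundles]\label{def1.1}
The vectors of the real vector space
$\Pic(X)_{\mathbb R}=\Pic(X)\otimes_{\mathbb Z}\mathbb R$ are called the
{\em $\mathbb R$-line bundles} on the complete scheme $X$. Restrictions
and intersection numbers are extended to them by linearity.
\end{defn}

\begin{defn}[Ample $\mathbb R$-line bundles]\label{def1.2}
An $\mathbb R$-line bundle is {\em ample} when it has the form
$\sum_{i=1}^s a_i\mathcal A_i$ with $s\geq 1$, real numbers $a_i>0$, and
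line bundles $\mathcal A_i$ that are ample in the usual sense.
\end{defn}

Our purpose is to give an elementary proof of the following theorem,
which is \cite[Theorem 1.3]{fujino-miyamoto} when $k$ is algebraically
closed.

\begin{thm}[Nakai--Moishezon criterion with real coefficients]
\label{thm1.3}
For an $\mathbb R$-line bundle $\mathcal L$ on a complete scheme $X$, the
following conditions are equivalent.
\begin{itemize}
\item[(a)] $\mathcal L$ is ample.
\item[(b)] Every integral closed subscheme $Z\subset X$ with
$\dim Z\geq 1$ satisfies $\mathcal L^{\dim Z}\cdot Z>0$.
\end{itemize}
\end{thm}

For line bundles this is the classical criterion of Nakai, Moishezon, and
Kleiman (see \cite[Chapter III, \S 1, Theorem 1]{kleiman}). Campana and
Peternell extended it to real coefficients in the projective case (see
\cite[1.3.~Theorem]{campana-peternell}), and Lazarsfeld shortened their
proof by means of Siu's numerical criterion for bigness (see
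\cite[Theorem 2.3.18]{lazarsfeld}). Both arguments start from an ample
line bundle on $X$. Fujino and Miyamoto removed the projectivity
assumption. They normalize $X$, attach a projective birational model to
each member of an affine cover by the flattening theorem, and apply on
these models Siu's criterion and Birkar's description of the augmented
base locus (see \cite[Theorem 1.4]{birkar}), whose proof rests on
Fujita's vanishing theorem. Murayama \cite{murayama} carried their proof
over to arbitrary fields.

The proof given here uses none of these results. In particular, it
assumes neither the projective case nor the criterion for line bundles,
and it never passes to a normalization or a birational model. It is an
induction on the dimension, with the following inductive step.

\begin{thm}[The inductive step]\label{thm1.4}
Let $\mathcal L$ be an $\mathbb R$-line bundle on a complete variety $X$
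of dimension $n\geq 1$. Suppose that $\mathcal L^n>0$ and that
$\mathcal L|_Y$ is ample for every reduced closed subscheme
$Y\subsetneq X$. Then $\mathcal L$ is ample.
\end{thm}

The difficulty with real coefficients is that (b) consists of infinitely
many strict inequalities, so it is not clear that any rational
approximation of $\mathcal L$ satisfies all of them. Our observation is
that Kleiman's proof of the classical criterion falls into two halves,
and that each half needs the induction hypothesis on only one closed set,
the support of the divisor at hand. If we vary the coefficients of
$\sum_j l_jD_j$, the support stays inside $\bigcup_j\Supp D_j$, and
ampleness on this one set is an open condition. So each half can be
applied to rational approximations. The first half makes $\mathcal L$
effective. We then approximate again, starting from the effective
expression, and the second half makes $\mathcal L$ ample.

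The two halves are Lemmas \ref{lem3.1} and \ref{lem3.2}. We prove them in
full, but their proofs are the classical ones (see \cite{kleiman} and
\cite[Chapter I, Theorem 5.1]{hartshorne-ample}). Applying the induction
hypothesis to the support of an effective divisor is also a feature of
the projective proof in \cite{lazarsfeld}. Rational approximation as in
Lemma \ref{lem2.2} is standard, and we pass to irreducible components in
the same way as \cite[Lemma 5.1]{fujino-miyamoto}. The part that we
believe to be new is the argument of Section \ref{sec4}.

Fujino and Miyamoto deduce from Theorem \ref{thm1.3} its analogues for
proper morphisms and for complete algebraic spaces (see
\cite[Theorems 1.5 and 1.6]{fujino-miyamoto}). Those deductions make no
further use of augmented base loci, so both results also become
independent of Birkar's theorem.

\section{Preliminaries}\label{sec2}

Besides the finiteness of coherent cohomology, we use the following
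textbook facts about ordinary line bundles on a complete scheme $X$. For
(F1)--(F3), see \cite[Exercises II.7.5 and III.5.7, and Proposition
III.5.3]{hartshorne}. For (F4), see \cite[Section VI.2]{kollar}.

\begin{itemize}
\item[(F1)] A sum of ample line bundles is ample, and so is a line bundle
with an ample positive multiple. If $\mathcal A$ is ample and
$\mathcal M$ is any line bundle, then $N\mathcal A+\mathcal M$ is ample
for $N\gg 0$.
\item[(F2)] The pull-back of an ample line bundle by a finite morphism is
ample. A line bundle is ample if it is ample on each irreducible
component of $X_{\mathrm{red}}$.
\item[(F3)] (Serre.) If $\mathcal A$ is ample and $\mathcal G$ is
coherent, then for $m\gg 0$ the sheaf
$\mathcal G\otimes\mathcal A^{\otimes m}$ is globally generated and has
no higher cohomology.
\item[(F4)] Let $X$ be a complete variety of dimension $n\geq 1$. The
intersection number of $n$ line bundles is multilinear, and it is
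positive when all of them are ample. For every Cartier divisor $D$,
$$
\chi(X,\mathcal O_X(mD))=\frac{D^n}{n!}\,m^n+O(m^{n-1}).
$$
\end{itemize}

\begin{defn}[Supports of Cartier divisors]\label{def2.1}
Let $D$ be a Cartier divisor on a complete variety $X$. Its {\em support}
$\Supp D$ is the set of points at which a local equation of $D$ is not a
unit of the local ring. This is a closed subset different from $X$, and
we give it the reduced structure. We write $[D]$ for the class of
$\mathcal O_X(D)$ in $\Pic(X)_{\mathbb R}$.
\end{defn}

For integers $m_j$ we have
$\Supp\sum_j m_jD_j\subset\bigcup_j\Supp D_j$. Equality holds if all the
$D_j$ are effective and all the $m_j$ are positive.

For $q\in\mathbb Q^r$, let $d(q)$ be the least positive integer with
$d(q)q\in\mathbb Z^r$. The next lemma is our only means of passing
between real and integral coefficients.

\begin{lem}\label{lem2.2}
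Let $\mathcal L_1,\ldots,\mathcal L_r$ be line bundles on a complete
scheme $X$, and let $l\in\mathbb R^r$. Then
$\mathcal L=\sum_j l_j\mathcal L_j$ is ample if and only if the line
bundle $\sum_j d(q)q_j\mathcal L_j$ is ample for all $q\in\mathbb Q^r$
sufficiently close to $l$.
\end{lem}

\begin{proof}
The condition is sufficient because $l$ is a convex combination of the
vertices of an arbitrarily small box with rational vertices.

Conversely, write $\mathcal L=\sum_i a_i\mathcal A_i$ as in Definition
\ref{def1.2}, and choose $N>0$ such that all the line bundles
$N\mathcal A_1\pm\mathcal L_j$ are ample. Let $q\in\mathbb Q^r$, put
$\delta_j=q_j-l_j$, and assume that $N\sum_j|\delta_j|<a_1$. With $\pm$
standing for the sign of $\delta_j$, we have
$$
\sum_j q_j\mathcal L_j
=\Bigl(a_1-N\sum_j|\delta_j|\Bigr)\mathcal A_1
+\sum_{i\geq 2}a_i\mathcal A_i
+\sum_j|\delta_j|\,(N\mathcal A_1\pm\mathcal L_j).
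$$
Thus $\sum_j q_j\mathcal L_j=\sum_t b_t\mathcal B_t$ with ample line
bundles $\mathcal B_t$ and real numbers $b_t>0$. In a basis of
$\Pic(X)\otimes_{\mathbb Z}\mathbb Q$, this equality is a finite system
of linear equations over $\mathbb Q$ in the unknowns $b_t$. Its rational
solutions are dense in its real solutions, so we may take the $b_t$
positive and rational. After clearing denominators and killing torsion,
we find that a positive multiple of $\sum_j d(q)q_j\mathcal L_j$ is a sum
of ample line bundles in $\Pic(X)$. Now (F1) applies.
\end{proof}

\section{Divisors that are ample on their supports}\label{sec3}

In this section, $X$ is a complete variety of dimension $n\geq 1$ and $D$
is a Cartier divisor on $X$ such that
\begin{equation}\label{eq3.1}
\mathcal O_X(D)|_{\Supp D}\ \text{is ample.}
\end{equation}
A coherent sheaf $\mathcal G$ supported in $\Supp D$ is a sheaf on the
closed subscheme defined by its annihilator, and $\mathcal O_X(D)$ is
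ample on that subscheme by (F2). Hence (F3) gives, for every such
$\mathcal G$,
\begin{equation}\label{eq3.2}
H^i(X,\mathcal G(mD))=0\qquad\text{for $i\geq 1$ and $m\gg 0$.}
\end{equation}
We abbreviate $\dim_k H^i(X,\mathcal O_X(mD))$ to $h^i(mD)$.

\begin{lem}\label{lem3.1}
If $D$ satisfies \eqref{eq3.1} and $D^n>0$, then some positive multiple
of $D$ is linearly equivalent to an effective Cartier divisor.
\end{lem}

\begin{proof}
Form the intersection $\mathcal F=\mathcal O_X\cap\mathcal O_X(D)$ in the
sheaf of rational functions. It is a coherent sheaf, and it agrees with
both $\mathcal O_X$ and $\mathcal O_X(D)$ outside $\Supp D$. So
\eqref{eq3.2} applies to $\mathcal G_0=\mathcal O_X/\mathcal F$ and
$\mathcal G_1=\mathcal O_X(D)/\mathcal F$. The exact sequences
\begin{gather*}
0\to\mathcal F(mD)\to\mathcal O_X(mD)\to\mathcal G_0(mD)\to 0,\\
0\to\mathcal F(mD)\to\mathcal O_X((m+1)D)\to\mathcal G_1(mD)\to 0
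\end{gather*}
then show that
$$
h^i(mD)=\dim_k H^i(X,\mathcal F(mD))=h^i((m+1)D)
$$
for $i\geq 2$ and $m\gg 0$. Hence there is a constant $c$ such that
$$
h^0(mD)\geq h^0(mD)-h^1(mD)=\chi(X,\mathcal O_X(mD))+c
$$
for $m\gg 0$. The right-hand side tends to infinity by (F4). Since $X$ is
integral, a nonzero section of $\mathcal O_X(mD)$ defines an effective
Cartier divisor.
\end{proof}

\begin{lem}\label{lem3.2}
If $D$ satisfies \eqref{eq3.1}, is effective, and meets every curve on
$X$, then $\mathcal O_X(D)$ is ample.
\end{lem}

\begin{proof}
Consider the exact sequence
$$
0\to\mathcal O_X((m-1)D)\to\mathcal O_X(mD)\to\mathcal O_D(mD)\to 0.
$$
By \eqref{eq3.2}, the map
$H^1(X,\mathcal O_X((m-1)D))\to H^1(X,\mathcal O_X(mD))$ is surjective
for $m\gg 0$. These spaces are finite-dimensional, so the map is
eventually bijective. Therefore
$$
H^0(X,\mathcal O_X(mD))\to H^0(D,\mathcal O_D(mD))
$$
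is surjective for $m\gg 0$. For large $m$ the sheaf $\mathcal O_D(mD)$ is
globally generated by (F2) and (F3), so $|mD|$ has no base point on
$\Supp D$. It has none elsewhere because $D$ is effective. Thus $|mD|$
defines a morphism $\varphi$ from $X$ to a projective space.

Every curve $C$ on $X$ has $D\cdot C>0$. Indeed, if $C\subset\Supp D$,
this follows from \eqref{eq3.1}; otherwise $D|_C$ is a nonzero effective
divisor. Hence the proper morphism $\varphi$ contracts no curve, and so
it is finite. By (F2), $\mathcal O_X(mD)=\varphi^*\mathcal O(1)$ is
ample, and therefore so is $\mathcal O_X(D)$.
\end{proof}

\section{Proof of Theorem \ref{thm1.4}}\label{sec4}

We now approximate $\mathcal L$ twice, once for each lemma of Section
\ref{sec3}.

\begin{proof}[Proof of Theorem \ref{thm1.4}]
Note first that $\mathcal L\cdot C>0$ for every curve $C$ on $X$. If
$C=X$, this is the assumption $\mathcal L^n>0$. Otherwise $\mathcal L|_C$
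is ample.

\begin{step}\label{step1}
We show that
\begin{equation}\label{eq4.1}
\mathcal L=\sum_{i=1}^s e_i[E_i]
\end{equation}
for some effective Cartier divisors $E_i$ and real numbers $e_i>0$.

Since $X$ is integral, every line bundle on $X$ comes from a Cartier
divisor. So $\mathcal L=\sum_{j=1}^r l_j[D_j]$ with Cartier divisors
$D_j$ and $l\in\mathbb R^r$. Put $Y=\bigcup_j\Supp D_j\subsetneq X$. By
assumption, $\mathcal L|_Y$ is ample. For $q\in\mathbb Q^r$, the Cartier
divisor
$$
D(q)=\sum_j d(q)q_jD_j
$$
has support in $Y$. If $q$ is close enough to $l$, then
$\mathcal O_X(D(q))|_Y$ is ample by Lemma \ref{lem2.2} applied on $Y$,
and $D(q)^n>0$ because the polynomial $x\mapsto(\sum_j x_j[D_j])^n$ is
positive at $l$. For such $q$, Lemma \ref{lem3.1} shows that
$\sum_j q_j[D_j]$ is a positive multiple of the class of an effective
Cartier divisor. Writing $l$ as a convex combination of finitely many
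such $q$, we obtain \eqref{eq4.1}.
\end{step}

\begin{step}\label{step2}
We deduce from \eqref{eq4.1} that $\mathcal L$ is ample.

Put $W=\bigcup_i\Supp E_i\subsetneq X$. By assumption, $\mathcal L|_W$ is
ample. Moreover, $W$ meets every curve $C$ on $X$, since otherwise
\eqref{eq4.1} would give $\mathcal L\cdot C=0$. If $q\in\mathbb Q^s$ is
close enough to $e=(e_1,\ldots,e_s)$, then all the $q_i$ are positive, so
$$
E(q)=\sum_i d(q)q_iE_i
$$
is an effective Cartier divisor with support $W$, and
$\mathcal O_X(E(q))|_W$ is ample by Lemma \ref{lem2.2} applied on $W$.
By Lemma \ref{lem3.2}, $\mathcal O_X(E(q))$ is ample on $X$.
\end{step}

As this holds for every rational $q$ near $e$, Lemma \ref{lem2.2} applied
on $X$ shows that $\mathcal L$ is ample.
\end{proof}

\section{Proof of Theorem \ref{thm1.3}}\label{sec5}

It remains to carry out the induction.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
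If $\mathcal L=\sum_i a_i\mathcal A_i$ is as in Definition \ref{def1.2},
then every term in the expansion of $\mathcal L^{\dim Z}\cdot Z$ is
positive by (F4). Thus (a) implies (b).

We prove the converse by induction on $\dim X$. On a scheme of dimension
at most zero, every line bundle is trivial and ample, so every
$\mathbb R$-line bundle is ample. Let $\dim X\geq 1$, assume (b), and let
$X_1,\ldots,X_p$ be the irreducible components of $X$ with their reduced
structures. Condition (b) is inherited by closed subschemes, and every
closed subscheme $Y\subsetneq X_\alpha$ has $\dim Y<\dim X$. So
$\mathcal L|_Y$ is ample by induction. Hence $\mathcal L|_{X_\alpha}$ is
ample for every $\alpha$: this is clear if $X_\alpha$ is a point, and
otherwise it follows from Theorem \ref{thm1.4} and (b) for $Z=X_\alpha$.

Write $\mathcal L=\sum_j l_j\mathcal L_j$ with $\mathcal L_j\in\Pic(X)$.
By Lemma \ref{lem2.2}, for every rational $q$ close enough to $l$, the
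line bundle $\sum_j d(q)q_j\mathcal L_j$ is ample on each of the finitely
many $X_\alpha$. It is then ample on $X$ by (F2). A last application of
Lemma \ref{lem2.2} gives (a).
\end{proof}

\begin{thebibliography}{FM}

\bibitem[B]{birkar}
C.~Birkar, The augmented base locus of real divisors over arbitrary
fields, Math. Ann. \textbf{368} (2017), no. 3-4, 905--921.

\bibitem[CP]{campana-peternell}
F.~Campana, T.~Peternell, Algebraicity of the ample cone of projective
varieties, J. Reine Angew. Math. \textbf{407} (1990), 160--166.

\bibitem[FM]{fujino-miyamoto}
O.~Fujino, K.~Miyamoto, Nakai--Moishezon ampleness criterion for real
line bundles, Math. Ann. \textbf{385} (2023), 459--470. Statement numbers
refer to arXiv:2101.00806.

\bibitem[H1]{hartshorne-ample}
R.~Hartshorne, {\em Ample subvarieties of algebraic varieties}, Lecture
Notes in Mathematics, \textbf{156}. Springer-Verlag, Berlin--New York,
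1970.

\bibitem[H2]{hartshorne}
R.~Hartshorne, {\em Algebraic geometry}, Graduate Texts in Mathematics,
\textbf{52}. Springer-Verlag, New York--Heidelberg, 1977.

\bibitem[Kl]{kleiman}
S.~L.~Kleiman, Toward a numerical theory of ampleness, Ann. of Math. (2)
\textbf{84} (1966), 293--344.

\bibitem[Ko]{kollar}
J.~Koll\'ar, {\em Rational curves on algebraic varieties}, Ergebnisse der
Mathematik und ihrer Grenzgebiete (3), \textbf{32}. Springer-Verlag,
Berlin, 1996.

\bibitem[L]{lazarsfeld}
R.~Lazarsfeld, {\em Positivity in algebraic geometry. I}, Ergebnisse der
Mathematik und ihrer Grenzgebiete (3), \textbf{48}. Springer-Verlag,
Berlin, 2004.

\bibitem[M]{murayama}
T.~Murayama, Moving Seshadri constants and effective Fujita-type
conjectures, preprint (2024), arXiv:2408.06530.

\end{thebibliography}
\end{document}
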